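\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\id}{\mathrm{id}}

\title[Entropic and Bakry--\'Emery curvature on graphs]
{Entropic and Bakry--\'Emery gradient estimates on graphs are equivalent up to a logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

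\begin{document}

\begin{abstract}
The Ricci curvature of a weighted graph can be bounded from below through the Bakry--\'Emery inequality, or through convexity of the entropy along the geodesics of a discrete transport metric. Neither bound implies the other. We prove that each of them does imply the semigroup estimate which characterizes the other, with the same rate and a prefactor of order $\log\Delta$. Here $\Delta$ is the inverse of the smallest transition probability. This is a case of a sharp comparison between the transport metrics of all concave mobilities, which holds on every graph. We deduce a cutoff criterion, of optimal order, for chains of nonnegative entropic curvature. We also show that on sparse graphs the discrete Talagrand inequality tensorizes and characterizes dimension--free Gaussian concentration.
\end{abstract}
\maketitle

\section{Introduction}

On a Riemannian manifold, a lower bound on the Ricci curvature has two equivalent descriptions. One is the pointwise gradient estimate of Bakry and \'Emery \cite{BE}. The other is convexity of the entropy along the geodesics of optimal transport, or contraction of the transport metric by the heat flow \cite{vRS}. Their equivalence extends to metric measure spaces \cite{AGS} \cite{EKS}, and much of the theory rests on passing from one to the other. Both descriptions make sense on graphs. The second uses the metrics of Maas, Mielke and Chow--Huang--Li--Zhou \cite{Maas} \cite{Mielke} \cite{CHLZ}, and gives the entropic curvature of Erbar and Maas \cite{EM}. But on graphs the two are not equivalent, and they have given rise to separate theories. The aim of this paper is to connect them.

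The discrepancy comes from a choice. To transport mass across an edge, one must assign to the edge a mean $g$ of the densities at its endpoints, called the mobility. Gangbo, Li and Mou \cite{GLM} studied the geodesics and the Hamilton--Jacobi equations of the resulting metric $\cW_g$ for concave, $1$--homogeneous $g$. We work in that generality, and determine how much the behavior of the heat flow depends on $g$.

Let $G=(V,Q,\pi)$ be a finite connected graph with jump rates $Q(x,y)$, reversible for a probability measure $\pi$. We choose the unit of time so that $\sum_yQ(x,y)\le1$ for all $x$, and set
\begin{equation}\label{eq:Delta}
\Delta:=\max\Bigl\{\frac1{Q(x,y)}\;\Big|\;Q(x,y)>0\Bigr\},\qquad \ell:=\log(e\Delta).
\end{equation}
For a simple random walk, $\Delta$ is the maximal degree. The metric $\cW_g$ is generated by the quadratic forms
\begin{equation}\label{eq:form}
\cE_g(\rho,f):=\frac12\sum_{x,y}\pi(x)Q(x,y)\,g\bigl(\rho(x),\rho(y)\bigr)\bigl(f(y)-f(x)\bigr)^2,
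\end{equation}
where $\rho$ is a probability density. Let $P_t$ be the heat semigroup, and let $\Lambda_g(t)$ be the least constant such that
\begin{equation}\label{eq:Lambda}
\cE_g(\rho,P_tf)\le\Lambda_g(t)\,\cE_g(P_t\rho,f)\qquad\forall\,\rho,f.
\end{equation}
It is the square of the Lipschitz constant of $P_t$ for $\cW_g$. Write $a$ for the arithmetic mean and $\theta$ for the logarithmic mean. The Bakry--\'Emery curvature is at least $\kappa$ if and only if $\Lambda_a(t)\le e^{-2\kappa t}$ for all $t$. The entropic curvature is at least $\kappa$ if and only if $\Lambda_\theta(t)\le e^{-2\kappa t}$ for all $t$.

Our main result, Theorem \ref{th:main}, states that for every graph, every mobility and every $t\ge0$,
\begin{equation}\label{eq:main}
\Lambda_g(t+1)\le\frac{200}{g(1,1/\Delta)}\,\Lambda_a(t),\qquad
\Lambda_a(t+1)\le\frac{200}{g(1,1/\Delta)}\,\Lambda_g(t).
\end{equation}
For each $g$, both inequalities are optimal up to the value of the numerical constant (Proposition \ref{pr:sharp}). On a Cartesian product, $\Delta$ is that of a single factor, so the constants do not grow with the dimension. Taking $g=\theta$ we obtain, for all $\kappa\in\mathbb R$ and $t\ge1$,
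\begin{align}
\text{Bakry--\'Emery curvature}\ge\kappa\;&\Longrightarrow\;
\cW_\theta^2(P_t\rho^0,P_t\rho^1)\le200\,\ell\,e^{-2\kappa(t-1)}\,\cW_\theta^2(\rho^0,\rho^1),\label{eq:BEtoEnt}\\
\text{entropic curvature}\ge\kappa\;&\Longrightarrow\;
\Gamma P_tf\le200\,\ell\,e^{-2\kappa(t-1)}\,P_t\Gamma f,\label{eq:EnttoBE}
\end{align}
where $\Gamma$ is the carr\'e du champ. Nothing is lost in the rate $\kappa$.

The closest earlier work is that of Kamtue, Liu, M\"unch and Peyerimhoff \cite{KLMP}, who ask whether the two curvatures can be compared. They give a graph of positive Bakry--\'Emery curvature and negative entropic curvature, and another with the signs reversed. Hence neither \eqref{eq:BEtoEnt} nor \eqref{eq:EnttoBE} can be upgraded to an implication between the curvatures themselves. The comparison they prove is perturbative, and is restricted to densities with a bound on the logarithmic gradient. In the direction of \eqref{eq:EnttoBE}, Erbar and Fathi \cite[Section 3]{EF} bound the increment of $P_tf$ across one edge by the values of $P_t\Gamma f$ at its two ends. Summing their estimate over the edges at a vertex costs a power of $\Delta$. A logarithmic price for the missing chain rule is known in functional inequalities \cite{STY} and in the study of cutoff \cite{PS1}; see also \cite{DLZ} for the log--Harnack inequality on graphs.

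The proof of \eqref{eq:main} is short and does not involve curvature. The metrics $\cW_g$ are not equivalent to one another, since many mobilities degenerate at the boundary of the probability simplex. We show that one unit of heat flow removes the difference (Theorem \ref{th:smooth}):
\begin{equation}\label{eq:smoothintro}
\cW_a\le\cW_g,\qquad \cW_g^2(P_1\rho^0,P_1\rho^1)\le\frac{200}{g(1,1/\Delta)}\,\cW_a^2(\rho^0,\rho^1).
\end{equation}
This is not a consequence of a Harnack inequality. Already on long cycles, the ratio of the values of $P_1\rho$ at two neighbors can be arbitrarily large. Instead, we find one positive operator which bounds the gradient of $P_1f$ from above, and $P_1\rho$ from below at both ends of an edge.

We give three applications. The first is to random transpositions on $n$ symbols, whose spectral gap is of order $1/n$. Erbar, Maas and Tetali \cite{EMT} bounded the entropic curvature from below by a multiple of $1/n^2$, and the exact order $1/(n\log n)$ has been announced in \cite{Eriksson}. Proposition \ref{pr:transp} shows that the heat flow contracts $\cW_\theta$ at a rate of order $1/n$, with a prefactor of order $\log n$.

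The second is to the cutoff phenomenon. The product condition of Peres, $\tmix/\trel\to\infty$, is necessary for cutoff but not sufficient. Salez \cite{S1} \cite{S2} and Pedrotti and Salez \cite{PS1} \cite{PS2} obtained sufficient conditions under bounds on the Bakry--\'Emery or Ollivier curvature. We know of no such result for the entropic curvature. Theorem \ref{th:cutoff} shows that chains of nonnegative entropic curvature have cutoff whenever
\begin{equation}\label{eq:product}
\frac{\tmix}{\trel\,\log(e\Delta)}\to\infty.
\end{equation}
In particular, when $\Delta$ is bounded, the product condition characterizes cutoff in this class. The logarithm cannot be replaced by a function of smaller order (Proposition \ref{pr:nocutoff}).

The third is to the Talagrand inequality $\cW_\theta^2(\rho,\one)\le T\Ent(\rho)$ introduced in \cite{EM}. For the classical quadratic transport metric, this inequality tensorizes \cite{Talagrand}, and Gozlan \cite{Gozlan} proved that it is equivalent to dimension--free Gaussian concentration. Both arguments rely on couplings, and $\cW_\theta$ is not defined by couplings. Theorem \ref{th:gozlan} establishes both facts on graphs, with constants which depend only on $\Delta$.

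Sections \ref{sec:notation} and \ref{sec:prelim} fix the notation and collect standard facts. In Section \ref{sec:smooth} we prove \eqref{eq:smoothintro}. Section \ref{sec:curv} contains the main theorem, its optimality and the application to transpositions. Cutoff is treated in Section \ref{sec:cutoff}, and the Talagrand inequality in Section \ref{sec:tal}.

\section{Notation}\label{sec:notation}

A weighted graph $G=(V,Q,\pi)$ consists of a finite set $V$ with at least two elements, irreducible rates $Q(x,y)\ge0$ with $Q(x,x)=0$, and a probability measure $\pi$ such that $\omega_{xy}:=\pi(x)Q(x,y)$ is symmetric. We call $G$ \emph{normalized} if $\sum_yQ(x,y)\le1$ for all $x$, and we then define $\Delta$ and $\ell$ by \eqref{eq:Delta}. Up to scaling, the setting of \cite{GLM} is that of a uniform $\pi$.

\medskip\noindent
{\bf The heat semigroup.} We write $(f,h):=\sum_x\pi(x)f(x)h(x)$ and
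\[
Lf(x):=\sum_yQ(x,y)\bigl(f(y)-f(x)\bigr),\qquad
\Gamma f(x):=\frac12\sum_yQ(x,y)\bigl(f(y)-f(x)\bigr)^2 .
\]
The operators $L$ and $P_t:=e^{tL}$ are symmetric for $(\cdot,\cdot)$. The relaxation time $\trel$ is the inverse of the least positive eigenvalue of $-L$. If $G$ is normalized, then $K:=\mathrm{Id}+L$ is a Markov operator and $\trel\ge1/2$.

\medskip\noindent
{\bf Products.} The Cartesian product of $G_1,\dots,G_N$ carries the product measure and the generator $\sum_iL_i$, where $L_i$ acts on the $i$--th coordinate. We do not normalize it. If the factors are normalized, $\Delta$ denotes the largest of their constants \eqref{eq:Delta}, and $\ell:=\log(e\Delta)$. The product of $N$ copies of $G$ is $G^N$.

\medskip\noindent
{\bf Densities and entropy.} Let $\cP(G):=\{\rho\ge0\;|\;(\rho,\one)=1\}$, and let $\cP_0(G)$ be the subset of positive densities. We set
\[
\Ent(\rho):=(\rho,\log\rho),\qquad I(\rho):=-(L\rho,\log\rho),\qquad d(\rho):=\tfrac12\bigl(|\rho-\one|,\one\bigr),
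\]
the second for $\rho\in\cP_0(G)$ only. Thus $d(\rho)$ is the total variation distance $\tv(\rho\pi,\pi)$.

\medskip\noindent
{\bf Mobilities.} A mobility is a function $g:[0,\infty)^2\to[0,\infty)$ such that
\begin{itemize}
\item[(M-i)] $g$ is continuous and concave;
\item[(M-ii)] $g(r,s)=g(s,r)$ and $g(cr,cs)=cg(r,s)$ for all $c>0$;
\item[(M-iii)] $g(1,1)=1$.
\end{itemize}

\begin{example}
The arithmetic and logarithmic means
\[
a(r,s):=\frac{r+s}2,\qquad\theta(r,s):=\int_0^1r^{1-u}s^u\,du
\]
are mobilities. So are the geometric mean, the harmonic mean and $\min(r,s)$.
\end{example}

\noindent
{\bf The metrics $\cW_g$.} We define $\cE_g(\rho,f)$ by \eqref{eq:form} for all $\rho\ge0$. It is concave and $1$--homogeneous in $\rho$, and
\begin{equation}\label{eq:arith}
\cE_a(\rho,f)=(\rho,\Gamma f).
\end{equation}
If $(\sigma,\one)=0$ we set $\|\sigma\|_{g,\rho}:=\sup\{(\sigma,f)\;|\;\cE_g(\rho,f)\le1\}\in[0,\infty]$, and
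\[
\cW_g^2(\rho^0,\rho^1):=\inf\int_0^1\|\dot\rho_s\|^2_{g,\rho_s}\,ds .
\]
The infimum is over absolutely continuous paths in $\cP(G)$ from $\rho^0$ to $\rho^1$. By the Riesz theorem, the integrand is the least kinetic energy of a velocity field solving the continuity equation. Hence this is the metric of \cite{Maas} \cite{EM} \cite{GLM}.

\medskip\noindent
{\bf Curvature.} The Bakry--\'Emery curvature is at least $\kappa$ if
$\Gamma_2f:=\frac12L\Gamma f-\Gamma(f,Lf)\ge\kappa\Gamma f$ for all $f$, where $\Gamma(\cdot,\cdot)$ is the polarization of $\Gamma$. This is classically equivalent to $\Gamma P_tf\le e^{-2\kappa t}P_t\Gamma f$ for all $t$ and $f$, that is, by \eqref{eq:arith}, to $\Lambda_a(t)\le e^{-2\kappa t}$. The entropic curvature is at least $\kappa$ if $\Ent$ is $\kappa$--convex along the geodesics of $\cW_\theta$. By \cite[Theorem 3.1]{EF}, this is equivalent to $\Lambda_\theta(t)\le e^{-2\kappa t}$ for all $t$.

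\section{Preliminaries}\label{sec:prelim}

In this section $G$ need not be normalized. The statements are standard, and we include their proofs for convenience.

\begin{lemma}\label{le:mob}
Every mobility $g$ is nondecreasing in each variable and satisfies $\min\le g\le a$. In particular, $\cW_a\le\cW_g$. Furthermore,
\begin{equation}\label{eq:logmean}
\log\frac1z\le\frac1{\theta(1,z)}\le\log\frac ez\qquad\forall z\in(0,1].
\end{equation}
\end{lemma}
\begin{proof}
A concave homogeneous function is superadditive. Since $g\ge0$, it is nondecreasing, and so $g\ge\min$. By symmetry and concavity, $g(r,s)\le g(\frac{r+s}2,\frac{r+s}2)=a(r,s)$. For $z<1$ we have $1/\theta(1,z)=\log(1/z)/(1-z)$, and \eqref{eq:logmean} follows from $z\log(1/z)\le1-z$.
\end{proof}

\begin{lemma}\label{le:metric}
Let $g$ be a mobility.
\begin{enumerate}
\item[(i)] $\cW_g(\rho^0,\rho^1)$ is the infimum of the lengths $\int_0^1\|\dot\rho_s\|_{g,\rho_s}ds$. If $w>\cW_g(\rho^0,\rho^1)$, some Lipschitz path from $\rho^0$ to $\rho^1$ satisfies $\|\dot\rho_s\|_{g,\rho_s}\le w$ a.e.
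\item[(ii)] If $\rho\in\cP_0(G)$ and $(\sigma,\one)=0$, then $\cW_g(\rho,\rho+\epsilon\sigma)/\epsilon\to\|\sigma\|_{g,\rho}$ as $\epsilon\downarrow0$.
\item[(iii)] If $\rho\in\cP(G)$, then $\cW_g\bigl(\rho,(1-\epsilon)\rho+\epsilon\one\bigr)\to0$ as $\epsilon\downarrow0$.
\item[(iv)] If $\rho\in\cP_0(G)$, then
\[
\|L\rho\|^2_{a,\rho}\le\|L\rho\|^2_{\theta,\rho}\le\cE_\theta(\rho,\log\rho)=I(\rho),\qquad\frac d{dt}\Ent(P_t\rho)=-I(P_t\rho).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The forms $\cE_g(\rho,\cdot)$ are uniformly bounded on $\cP(G)$. Hence $\|\sigma\|_{g,\rho}$ is at least a fixed multiple of the Euclidean norm of $\sigma$.

(i) Reparametrize a path proportionally to $\int(\|\dot\rho_s\|_{g,\rho_s}+\epsilon)\,ds$, with $\epsilon$ small. The new path has bounded speed, so it is Lipschitz.

(ii) Short paths issued from $\rho$ stay in a small Euclidean neighborhood of $\rho$, and the norm depends continuously on the base point there.

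(iii) On the segment $\rho_s=(1-s)\rho+s\one$ we have $\cE_g(\rho_s,\cdot)\ge s\,\cE_g(\one,\cdot)$. The speed is therefore $O(s^{-1/2})$.

(iv) Since $\theta(r,s)(\log r-\log s)=r-s$, the number $-(L\rho,f)$ is the bilinear form of $\cE_\theta(\rho,\cdot)$ evaluated at $\log\rho$ and $f$. We apply the Cauchy--Schwarz inequality. The last identity follows by differentiation.
\end{proof}

\begin{proposition}\label{pr:dual}
Let $g,g'$ be mobilities, $t\ge0$ and $M>0$. The following inequalities, each understood for all values of its arguments, are equivalent.
\begin{enumerate}
\item[(i)] $\cE_g(\rho,P_tf)\le M\,\cE_{g'}(P_t\rho,f)$.
\item[(ii)] $\|P_t\sigma\|^2_{g',P_t\rho}\le M\|\sigma\|^2_{g,\rho}$.
\item[(iii)] $\cW^2_{g'}(P_t\rho^0,P_t\rho^1)\le M\,\cW^2_g(\rho^0,\rho^1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $(P_t\sigma,f)=(\sigma,P_tf)$, (i) implies (ii). Integration along paths gives (iii). If (iii) holds, Lemma \ref{le:metric} (ii) gives (ii) for $\rho\in\cP_0(G)$. For such $\rho$, the form $\cE_g(\rho,\cdot)$ is positive definite modulo constants, and so
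\[
\cE_g(\rho,P_tf)^{1/2}=\sup\bigl\{(P_t\sigma,f)\;\big|\;\|\sigma\|_{g,\rho}\le1\bigr\}\le\bigl(M\,\cE_{g'}(P_t\rho,f)\bigr)^{1/2}.
\]
By continuity, (i) holds on $\cP(G)$.
\end{proof}

\section{Comparison of the metrics along the heat flow}\label{sec:smooth}

Throughout this section $0<t\le1$. For a normalized graph, we set
\[
u_k:=\frac{t^k}{k!},\qquad R_t:=\sum_{k\ge0}\frac{u_k}{k+1}K^k .
\]
The operator $R_t$ is symmetric and preserves positivity. Recall that $P_t=e^{-t}\sum_ku_kK^k$.

\begin{lemma}\label{le:upper}
On a normalized graph, $\Gamma P_tf\le72\,R_t\Gamma f$ for every $f$.
\end{lemma}
\begin{proof}
Set $h:=P_tf-f$. Since $K^j-\mathrm{Id}=\sum_{k<j}K^kL$, we have
\[
h=\sum_{k\ge0}r_kK^kLf,\qquad r_k:=e^{-t}\sum_{j>k}u_j\le u_{k+1}.
\]
The bound on $r_k$ comes from $u_{k+1+i}\le u_{k+1}u_i$. As $G$ is normalized, $(Lf)^2\le2\Gamma f$. We apply Jensen's inequality, first with the weights $2^{-k-1}$ and then with the Markov operator $K^k$, to obtain
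\[
h^2\le\sum_{k\ge0}2^{k+1}r_k^2\,(K^kLf)^2\le\sum_{k\ge0}2^{k+2}u_{k+1}^2\,K^k\Gamma f .
\]
Now $\Gamma h\le h^2+Kh^2$ and $\Gamma P_tf\le2\Gamma f+2\Gamma h$. Since $u_{k+1}\le u_k$, we conclude that
\[
\Gamma P_tf\le2\Gamma f+\sum_{k\ge0}2^{k+3}u_{k+1}^2K^k\Gamma f+\sum_{k\ge1}2^{k+2}u_k^2K^k\Gamma f
\le12\sum_{k\ge0}2^ku_k^2\,K^k\Gamma f .
\]
It remains to note that $2^k(k+1)u_k\le2^k(k+1)/k!\le6$ for every $k$.
\end{proof}

Compared with $P_t$, the operator $R_t$ gains a factor $1/(k+1)$ on walks of $k$ steps. This factor pays for one more jump.

\begin{lemma}\label{le:lower}
On a normalized graph, if $\rho\ge0$ and $Q(x,y)>0$, then every mobility satisfies
\[
g\bigl(P_t\rho(x),P_t\rho(y)\bigr)\ge e^{-1}g(1,t/\Delta)\,R_t\rho(x).
\]
\end{lemma}
\begin{proof}
Clearly $P_t\rho\ge e^{-1}R_t\rho$. Dropping the first term of the series for $P_t$, we also have
\[
P_t\rho\ge e^{-1}\sum_{k\ge0}u_{k+1}K^{k+1}\rho=e^{-1}t\,KR_t\rho .
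\]
Since $K(y,x)\ge1/\Delta$, this yields $P_t\rho(y)\ge e^{-1}(t/\Delta)R_t\rho(x)$. The lemma follows because $g$ is monotone and homogeneous.
\end{proof}

\begin{theorem}\label{th:smooth}
Let $G$ be a normalized graph or a Cartesian product of normalized graphs. Let $g$ be a mobility and $0<t\le1$. Then for all $\rho\ge0$ and all $f$,
\begin{equation}\label{eq:smooth}
\cE_a(\rho,P_tf)\le\frac{200}{g(1,t/\Delta)}\,\cE_g(P_t\rho,f).
\end{equation}
Equivalently, for all $\rho^0,\rho^1\in\cP(G)$,
\[
\cW_g^2(P_t\rho^0,P_t\rho^1)\le\frac{200}{g(1,t/\Delta)}\,\cW_a^2(\rho^0,\rho^1).
\]
\end{theorem}
\begin{proof}
Suppose first that $G$ is normalized. By \eqref{eq:arith} and Lemma \ref{le:upper},
\[
\cE_a(\rho,P_tf)\le72\,(R_t\rho,\Gamma f).
\]
We multiply the inequality of Lemma \ref{le:lower} by $\frac12\omega_{xy}(f(y)-f(x))^2$ and sum over $x,y$ to get
\[
\cE_g(P_t\rho,f)\ge e^{-1}g(1,t/\Delta)\,(R_t\rho,\Gamma f).
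\]
Since $72e<200$, \eqref{eq:smooth} follows.

On a product, write $\Gamma=\sum_i\Gamma_i$ and $\cE_g=\sum_i\cE_g^i$ according to the direction of the edges. Fix $i$ and write $P_t=P'P''$, where $P''=e^{tL_i}$ and $P'$ acts on the other coordinates. Jensen's inequality gives $\Gamma_iP'h\le P'\Gamma_ih$ for all $h$. Applying the first case on each fiber in the direction $i$, we obtain
\[
(\rho,\Gamma_iP_tf)\le(P'\rho,\Gamma_iP''f)\le\frac{200}{g(1,t/\Delta)}\,\cE^i_g(P_t\rho,f).
\]
We sum over $i$. The last assertion follows from Proposition \ref{pr:dual}.
\end{proof}

\begin{remark}
In \cite{GLM}, the problem dual to $\cW_g$ involves the paths $s\mapsto\lambda_s$ such that
\[
\sup_{\rho\in\cP(G)}\Bigl\{(\dot\lambda,\rho)+\tfrac12\cE_g(\rho,\lambda)\Bigr\}\le0 .
\]
As observed there, this Hamilton--Jacobi inequality is nonlinear in $\dot\lambda$, unlike its continuum counterpart. It is implied by the pointwise inequality $\dot\lambda+\frac12\Gamma\lambda\le0$. Conversely, \eqref{eq:smooth} shows that if $\lambda$ satisfies it, then $\frac1{200}g(1,1/\Delta)P_1\lambda$ satisfies the pointwise inequality.
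\end{remark}

\section{Comparison of curvature bounds}\label{sec:curv}

In this section $\Lambda_g$ is defined by \eqref{eq:Lambda}. Note that $\Lambda_g(0)=1$ and $\Lambda_g(s+t)\le\Lambda_g(s)\Lambda_g(t)$.

\begin{theorem}\label{th:main}
Let $G$ be a normalized graph or a Cartesian product of normalized graphs, and let $g$ be a mobility. Then for all $t\ge0$,
\[
\Lambda_g(t+1)\le\frac{200}{g(1,1/\Delta)}\,\Lambda_a(t)\qquad\text{and}\qquad
\Lambda_a(t+1)\le\frac{200}{g(1,1/\Delta)}\,\Lambda_g(t).
\]
\end{theorem}
\begin{proof}
Set $M:=200/g(1,1/\Delta)$. We use $\cE_g\le\cE_a$, and apply Theorem \ref{th:smooth} on the last unit of time:
\[
\cE_g(\rho,P_{t+1}f)\le\cE_a(\rho,P_tP_1f)\le\Lambda_a(t)\,\cE_a(P_t\rho,P_1f)\le M\Lambda_a(t)\,\cE_g(P_{t+1}\rho,f).
\]
Applying it on the first unit of time instead, we get
\[
\cE_a(\rho,P_{t+1}f)\le M\cE_g(P_1\rho,P_tf)\le M\Lambda_g(t)\,\cE_g(P_{t+1}\rho,f)\le M\Lambda_g(t)\,\cE_a(P_{t+1}\rho,f).\qedhere
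\]
\end{proof}

\begin{corollary}\label{co:main}
For $G$ as above, \eqref{eq:BEtoEnt} and \eqref{eq:EnttoBE} hold for all $\kappa\in\mathbb R$ and $t\ge1$.
\end{corollary}
\begin{proof}
Take $g=\theta$ in Theorem \ref{th:main}, and use \eqref{eq:logmean} and Proposition \ref{pr:dual}.
\end{proof}

The next proposition shows that both inequalities in Theorem \ref{th:main} are optimal up to a numerical factor. Its first part also shows that the order of the prefactor in \eqref{eq:BEtoEnt} is optimal. We do not claim the same for the special case \eqref{eq:EnttoBE}.

\begin{proposition}\label{pr:sharp}
Let $\Delta\ge4$.
\begin{enumerate}
\item[(i)] There is a normalized graph with this value of $\Delta$ and Bakry--\'Emery curvature at least $1/12$, on which $\Lambda_g(1)\ge\frac1{75\,g(1,1/\Delta)}$ for every mobility $g$.
\item[(ii)] There is a normalized graph with this value of $\Delta$, on which
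$\lim_{t\to\infty}\frac{\Lambda_a(t+1)}{\Lambda_g(t)}\ge\frac1{110\,g(1,1/\Delta)}$ for every mobility $g$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $p:=1/\Delta$.

(i) As in \cite{KLMP}, three vertices suffice. Take the path $\{0,1,2\}$ with
\[
Q(0,1)=p,\qquad Q(1,0)=\tfrac34,\qquad Q(1,2)=\tfrac14,\qquad Q(2,1)=1 .
\]
Write $u=f(1)-f(0)$ and $v=f(2)-f(1)$. The values of $4\Gamma f$ at the three vertices are $2pu^2$, $\frac32u^2+\frac12v^2$ and $2v^2$. A direct computation gives
\begin{align*}
4\Gamma_2f(0)&=p\bigl((\tfrac94+p)u^2-\tfrac12uv+\tfrac14v^2\bigr)\ge2pu^2,\\
4\Gamma_2f(1)&=(\tfrac38+\tfrac94p)u^2-\tfrac34uv+\tfrac58v^2\ge\tfrac18u^2+\tfrac1{16}v^2,\\
4\Gamma_2f(2)&=\tfrac34u^2-\tfrac32uv+\tfrac74v^2\ge v^2 .
\end{align*}
Hence $\Gamma_2\ge\Gamma/12$.

Now let $f$ be the indicator function of $\{1,2\}$. By homogeneity we may take $\rho=f$ in \eqref{eq:Lambda}. The increments $u,v$ of $P_tf$ solve
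\[
\dot u=\tfrac14v-(\tfrac34+p)u,\qquad\dot v=\tfrac34u-\tfrac54v,\qquad u(0)=1,\quad v(0)=0 .
\]
Both stay nonnegative, so $u(t)\ge e^{-t}$ and $v(1)\ge\frac34e^{-5/4}>\frac15$. Therefore $\cE_g(f,P_1f)\ge\pi(1)/100$. On the other hand, $P_1f(0)\le p$ and $P_1f(1)\le1$, so $\cE_g(P_1f,f)\le\frac34\pi(1)\,g(1,p)$. This proves (i).

(ii) Take $V=\{0,1\}$ with $Q(0,1)=p$ and $Q(1,0)=1$. The increment of $P_tf$ is $e^{-(1+p)t}$ times that of $f$, and $P_t\rho\to\one$ uniformly on $\cP(G)$. Hence
\[
\lim_{t\to\infty}e^{2(1+p)t}\Lambda_g(t)=\max_{\rho\in\cP(G)}g\bigl(\rho(0),\rho(1)\bigr).
\]
Since $\rho(0)\le1+p$ and $\rho(1)\le\frac{1+p}p$, this maximum is at most $\frac{1+p}pg(1,p)$. For $g=a$ it is at least $\frac{1+p}{2p}$. As $2e^4<110$, (ii) follows.
\end{proof}

The constant $\Lambda_a$ is easier to estimate than $\Lambda_\theta$, because no density enters the inequality $\Gamma P_tf\le\Lambda_a(t)P_t\Gamma f$. We illustrate this on random transpositions. Here $V$ is the symmetric group $S_n$, and $Q(x,x\tau)=1/\binom n2$ for every transposition $\tau$. We use two known facts. First, $\trel=(n-1)/2$ by \cite{DS}. Second, there is a constant $b\ge1$ such that, for all large $n$, all $m\ge\lfloor bn/2\rfloor$ and all transpositions $\tau,\tau'$,
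\begin{equation}\label{eq:BS}
\tv\bigl(K^m(\tau,\cdot),K^m(\tau',\cdot)\bigr)\le\tfrac14 .
\end{equation}
Indeed, by \cite[Theorem 1.2]{BS}, for $b$ and then $n$ large enough, $\lfloor bn/2\rfloor$ steps of the walk divide by at least $4$ the $L^1$--Kantorovich distance, for the word metric, between two Dirac masses at even distance. Distinct transpositions are at distance $2$, and distinct permutations of equal signature are at distance at least $2$. This gives \eqref{eq:BS} for $m=\lfloor bn/2\rfloor$, and its left side is nonincreasing in $m$.

\begin{proposition}\label{pr:transp}
There are constants $c,C>0$ such that, for all large $n$ and all $t\ge1$, random transpositions satisfy
\[
\Lambda_a(t)\le\tfrac43\,e^{-ct/n}\qquad\text{and}\qquad\Lambda_\theta(t)\le C\log n\;e^{-ct/n}.
\]
\end{proposition}
\begin{proof}
By Theorem \ref{th:main}, only the first bound needs a proof. By translation invariance, it suffices to compare $\Gamma P_tf$ and $P_t\Gamma f$ at the identity. Let $\sigma$ have the law $p_t:=P_t(\id,\cdot)$, which is invariant under conjugation and inversion. Let $\tau$ be an independent uniform transposition. Set
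\[
\psi(\tau):=P_tf(\tau)-P_tf(\id),\qquad D(x,\tau):=f(x\tau)-f(x).
\]
Then $2\Gamma P_tf(\id)=\E\psi^2$ and $2P_t\Gamma f(\id)=\E D^2$, where $D=D(\sigma,\tau)$. For fixed $\tau$, the permutation $\tau\sigma=\sigma(\sigma^{-1}\tau\sigma)$ has the same law as $\sigma\tau$. Hence
\begin{equation}\label{eq:two}
\psi(\tau)=\E_\sigma D(\sigma,\tau)=\E_\sigma D(\sigma,\sigma^{-1}\tau\sigma).
\end{equation}
The first identity gives $\Lambda_a\le1$. By submultiplicativity, it remains to show that $\E\psi^2\le\frac34\E D^2$ when $t=bn$.

Both sides are quadratic forms in $f$ which are invariant under conjugation. Class functions are therefore orthogonal, for both forms, to the functions whose average on each conjugacy class vanishes. We may treat these two cases separately.

Suppose that the class averages of $f$ vanish. Then $\E\psi=0$. By \eqref{eq:two} and the Cauchy--Schwarz inequality,
\[
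\E\psi^2=\E\Bigl[D\,\frac{\psi(\tau)+\psi(\sigma\tau\sigma^{-1})}2\Bigr]
\le(\E D^2)^{1/2}\Bigl(\frac{\E\psi^2+\E[\psi(\tau)\psi(\sigma\tau\sigma^{-1})]}2\Bigr)^{1/2}.
\]
Fix a transposition $\tau_0$. The function $h(x):=\psi(x^{-1}\tau_0x)$ has mean zero, and so
\[
\E[\psi(\tau)\psi(\sigma\tau\sigma^{-1})]=(h,P_th)\le e^{-2b}\,\E\psi^2\le\tfrac12\E\psi^2 .
\]
This yields $\E\psi^2\le\frac34\E D^2$.

Suppose now that $f$ is a class function. Then $\psi$ is constant. Since $D(x\tau,\tau)=-D(x,\tau)$,
\[
\psi=\E D=\frac12\E_\tau\sum_x\bigl(p_t(x)-p_t(x\tau)\bigr)D(x,\tau).
\]
By the Cauchy--Schwarz inequality, $\psi^2\le\delta\,\E D^2$, where $\delta:=\tv(P_t(\tau_0,\cdot),p_t)$. The number $N$ of jumps before time $t$ is a Poisson variable of mean $bn$. Averaging \eqref{eq:BS} over $m=N$ and over $\tau'$ gives $\tv(P_t(\tau_0,\cdot),p_tK)\le\frac14+o(1)$. The laws of $N$ and $N+1$ are at distance $o(1)$, so $\tv(p_tK,p_t)=o(1)$. Thus $\delta\le\frac34$ for large $n$.
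\end{proof}

\section{Cutoff under nonnegative entropic curvature}\label{sec:cutoff}

Throughout this section $G$ is normalized. We fix $x\in V$, let $\mu_t:=P_t(x,\cdot)$, and denote by $\rho_t$ the density of $\mu_t$. Set
\[
t_x(\epsilon):=\inf\{t\ge0\;|\;d(\rho_t)\le\epsilon\},\qquad\tmix(\epsilon):=\max_xt_x(\epsilon),\qquad\tmix:=\tmix(1/4).
\]
A sequence of graphs has \emph{cutoff} if $\tmix(1-\epsilon)/\tmix(\epsilon)\to1$ for every $\epsilon\in(0,1/2)$. We will use the function
\[
B(t):=400\,\ell\,\Bigl(2+\int_0^t\Lambda_\theta(s)\,ds\Bigr).
\]

The new ingredient is a Poincar\'e inequality for the heat kernel, with the logarithmic mean on its right side.

\begin{lemma}\label{le:poincare}
For all $t>0$ and all $f$, we have $\Var_{\mu_t}(f)\le B(t)\,\cE_\theta(\rho_t,f)$. In particular,
\begin{equation}\label{eq:varent}
\Var_{\mu_t}(\log\rho_t)\le-B(t)\,\frac d{dt}\Ent(\rho_t).
\end{equation}
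\end{lemma}
\begin{proof}
Differentiating $s\mapsto P_{t-s}\bigl((P_sf)^2\bigr)(x)$, we obtain
\[
\Var_{\mu_t}(f)=2\int_0^t\cE_a(\rho_{t-s},P_sf)\,ds .
\]
For $s\le1$, Theorem \ref{th:smooth} and \eqref{eq:logmean} bound the integrand by $200\log(e\Delta/s)\,\cE_\theta(\rho_t,f)$. For $s>1$ they bound it by
\[
200\,\ell\,\cE_\theta(\rho_{t-s+1},P_{s-1}f)\le200\,\ell\,\Lambda_\theta(s-1)\,\cE_\theta(\rho_t,f).
\]
Since $\int_0^1\log(e\Delta/s)\,ds=\ell+1\le2\ell$, the first claim follows. For the second, take $f=\log\rho_t$ and use Lemma \ref{le:metric} (iv).
\end{proof}

The passage from an inequality such as \eqref{eq:varent} to cutoff is due to Salez \cite{S1} \cite{S2}. We give his argument in the form that we need.

\begin{lemma}\label{le:salez}
Let $\rho\in\cP_0(G)$, $\mu=\rho\pi$ and $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(i)] $(1-d(\rho))\Ent(\rho)\le1+\Var_\mu(\log\rho)^{1/2}$.
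\item[(ii)] If $s\ge\trel(\Ent(\rho)+2)/\epsilon$, then $d(P_s\rho)\le\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $Z:=\log\rho$ and $H:=\Ent(\rho)=\int Z\,d\mu$.

(i) We have $1-d(\rho)=\int e^{-Z_+}d\mu$ and
$He^{-Z_+}\le(|H-Z|+Z_+)e^{-Z_+}\le|H-Z|+1$. We integrate this against $\mu$.

(ii) Let $m:=2(H+1)/\epsilon$ and $A:=\{Z>m\}$. Since $\int Z_+\,d\mu\le H+1$, we have $\mu(A)\le\epsilon/2$. The norm of $\rho\one_{A^c}$ in $L^2(\pi)$ is at most $e^{m/2}$. Applying $P_s$ separately to $\rho\one_A$ and to $\rho\one_{A^c}$, we get
\[
d(P_s\rho)\le\mu(A)+\tfrac12e^{m/2-s/\trel}\le\tfrac\epsilon2+\tfrac12e^{-1/\epsilon}\le\epsilon.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:cutoff}
Let $\epsilon\in(0,1/2)$ and $w:=t_x(\epsilon)-t_x(1-\epsilon)$.
\begin{enumerate}
\item[(i)] If the entropic curvature of $G$ is nonnegative, then
\[
w\le\frac{8\,\trel}{\epsilon^2}+\frac{80}{\epsilon^{3/2}}\sqrt{\ell\,\trel\,\bigl(2+t_x(\epsilon)\bigr)} .
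\]
\item[(ii)] If it is at least $\kappa>0$, then $w\le\kappa^{-1}\bigl(1+\log(60\sqrt\ell/\epsilon^2)\bigr)$.
\item[(iii)] A sequence of normalized graphs of nonnegative entropic curvature which satisfies \eqref{eq:product} has cutoff. For a sequence of such graphs with bounded $\Delta$, cutoff holds if and only if $\tmix/\trel\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Set $t_0:=t_x(1-\epsilon)$ and $H(t):=\Ent(\rho_t)$. We claim that for all $s>0$,
\begin{equation}\label{eq:Hdecay}
H(t_0+s)\le\max\Bigl\{\frac2\epsilon,\;\frac{4B(t_0+s)}{\epsilon^2s}\Bigr\}.
\end{equation}
Suppose that $H(t_0+s)>2/\epsilon$. On $(t_0,t_0+s]$ we then have $H>2/\epsilon$ and $d(\rho_t)\le1-\epsilon$. Lemma \ref{le:salez} (i) gives $\Var_{\mu_t}(\log\rho_t)\ge\epsilon^2H^2/4$ there. By \eqref{eq:varent}, the derivative of $1/H$ is at least $\epsilon^2/(4B(t_0+s))$ on this interval, which proves \eqref{eq:Hdecay}.

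(i) We may assume that $w>0$. Since $\Lambda_\theta\le1$, we have $B(t_0+w/2)\le B_0:=400\,\ell\,(2+t_x(\epsilon))$. We use \eqref{eq:Hdecay} with $s=w/2$, and then Lemma \ref{le:salez} (ii), to obtain
\[
\frac w2\le\frac{\trel}\epsilon\Bigl(2+\frac2\epsilon+\frac{8B_0}{\epsilon^2w}\Bigr).
\]
Thus $w^2\le8\epsilon^{-2}\trel\,w+16\,\epsilon^{-3}B_0\trel$, and (i) follows.

(ii) Taking $\rho=\one$ and an eigenfunction in \eqref{eq:Lambda} shows that $\kappa\le1/\trel\le2$. Hence $\kappa B(t)\le1800\,\ell$ for all $t$, and \eqref{eq:Hdecay} gives $H(t_0+1/\kappa)\le7200\,\ell/\epsilon^2$. Entropic curvature at least $\kappa>0$ implies $H(t+s)\le e^{-2\kappa s}H(t)$, by \cite[Section 7]{EM}. We conclude with Pinsker's inequality $d^2\le\Ent/2$.

(iii) We apply (i) to a vertex $x$ which maximizes $t_x(\epsilon)$. Since $t_x(1-\epsilon)\le\tmix(1-\epsilon)$, the same bound holds for $\tmix(\epsilon)-\tmix(1-\epsilon)$. Recall that $\trel\ge1/2$. Under \eqref{eq:product}, the bound is therefore $o(\tmix(\epsilon))$ for every $\epsilon\le1/4$, and this implies cutoff. The necessity of the product condition follows from the classical bound $\tmix(\epsilon)\ge\trel\log\frac1{2\epsilon}$ (cf. \cite{LP}).
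\end{proof}

To see that \eqref{eq:product} is of optimal order, we use Pak's construction (cf. \cite[Chapter 18]{LP}).

\begin{proposition}\label{pr:nocutoff}
There is a sequence of normalized graphs of nonnegative entropic curvature, without cutoff, such that $\Delta\to\infty$ and $\liminf\tmix/(\ell\,\trel)>0$.
\end{proposition}
\begin{proof}
By \cite{AR}, there is an integer $k$ such that, for large $n$, some list of $kn$ elements of $V=\mathbb F_2^n$ generates a random walk of spectral gap at least $1/2$. We run this walk at rate $1-1/n$, and add jumps to a uniform point at rate $1/n$. Then $\trel\le2$, $\Delta\to\infty$ and $\ell\le2n$.

We have $P_tf=\E f(\cdot+\sigma)$ for a random $\sigma\in V$. Since $\cE_\theta$ is convex in $f$ and concave in $\rho$,
\[
\cE_\theta(\rho,P_tf)\le\E\,\cE_\theta\bigl(\rho,f(\cdot+\sigma)\bigr)=\E\,\cE_\theta\bigl(\rho(\cdot+\sigma),f\bigr)\le\cE_\theta(P_t\rho,f).
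\]
So the entropic curvature is nonnegative, as is known from \cite{EM}.

Choose $\delta\in(0,1)$ so small that $\sum_{j\le2\delta n}\binom{kn}j\le2^{n/2}$, and fix $s\in(0,\delta]$. With probability $e^{-s}$ no uniform jump occurs before time $sn$, and otherwise the position is uniform. With probability $1-o(1)$ there are at most $2\delta n$ jumps of the first kind. Hence $\mu_{sn}$ gives mass at least $e^{-s}-o(1)$ to a set of at most $2^{n/2}$ points. It follows that $d(\rho_{sn})\to e^{-s}$. This excludes cutoff, and gives $\tmix\ge\delta n$ for large $n$.
\end{proof}

\section{Characterization of the Talagrand inequality}\label{sec:tal}

Throughout this section $G$ is normalized. We denote by $T_g(G^N)$ the least $T$ such that
\[
\cW_g^2(\rho,\one)\le T\Ent(\rho)\qquad\forall\rho\in\cP(G^N).
\]
By Lemma \ref{le:metric} (iii), it suffices to test positive densities. Take $\rho=\one+\epsilon\varphi$, where $\varphi$ is an eigenfunction for the eigenvalue $1/\trel$. Lemma \ref{le:metric} (ii) then gives
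\begin{equation}\label{eq:Tlower}
T_g(G^N)\ge2\,\trel\ge1 .
\end{equation}
We denote by $S(G)$ the least $S$ such that, for every $N$, every $F:V^N\to\mathbb R$ with $\Gamma F\le1$, and every $r>0$,
\[
\pi^{\otimes N}\Bigl(F\ge\int F\,d\pi^{\otimes N}+r\Bigr)\le e^{-r^2/S}.
\]

We first use Theorem \ref{th:smooth} to replace paths of densities by Markov chains with controlled rates.

\begin{lemma}\label{le:steer}
For every $\rho\in\cP_0(G)$ there are bounded Borel functions $t\mapsto\alpha_t(x,y)\ge0$ on $[0,1]$ with the following property. The chain with rates $Q(x,y)\alpha_t(x,y)$ and initial density $\rho$ has densities $\rho_t$ which satisfy $\rho_1=\one$ and
\begin{equation}\label{eq:cost}
\int_0^1\sum_{x,y}\omega_{xy}\,\rho_t(x)\,\alpha_t(x,y)^2\,dt\le404\,\Delta\,T_a(G)\Ent(\rho).
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $\rho\ne\one$. Suppose that a Lipschitz path in $\cP_0(G)$ satisfies
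\[
(\dot\rho_t,f)=\frac12\sum_{x,y}\omega_{xy}\,m_t(x,y)\bigl(f(y)-f(x)\bigr)\qquad\forall f,
\]
with $m_t$ bounded and skew--symmetric. Then it solves the forward equation of the chain with $\alpha_t(x,y):=m_t(x,y)_+/\rho_t(x)$. The integrand in \eqref{eq:cost} becomes
\[
c_t:=\sum_{x,y}\omega_{xy}\,\frac{m_t(x,y)_+^2}{\rho_t(x)} .
\]
We construct such a path in two pieces.

The first piece is $\rho_t=P_t\rho$ for $t\in[0,1]$, with $m_t(x,y)=\rho_t(x)-\rho_t(y)$. If $r>s>0$ then $(r-s)/r\le\log(r/s)$. Hence $c_t\le I(\rho_t)$ and $\int_0^1c_t\,dt\le\Ent(\rho)$.

For the second piece, Lemma \ref{le:metric} (i) provides a Lipschitz path $\eta_t$ from $\rho$ to $\one$ such that $\|\dot\eta_t\|^2_{a,\eta_t}\le\frac{201}{200}T_a(G)\Ent(\rho)$. The path $\rho_t:=P_1\eta_t$ joins $P_1\rho$ to $\one$ inside $\cP_0(G)$. By Theorem \ref{th:smooth} with $g=\min$, and Proposition \ref{pr:dual},
\[
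\|\dot\rho_t\|^2_{\min,\rho_t}\le201\,\Delta\,T_a(G)\Ent(\rho).
\]
Let $\phi_t$ represent the functional $(\dot\rho_t,\cdot)$ for the form $\cE_{\min}(\rho_t,\cdot)$, and set
\[
m_t(x,y):=\min\bigl(\rho_t(x),\rho_t(y)\bigr)\bigl(\phi_t(y)-\phi_t(x)\bigr).
\]
Then $c_t\le\cE_{\min}(\rho_t,\phi_t)=\|\dot\rho_t\|^2_{\min,\rho_t}$.

We run the two pieces in succession at double speed, which doubles their costs. By \eqref{eq:Tlower}, the total is at most the right side of \eqref{eq:cost}.
\end{proof}

We can now condition on the coordinates one after the other, as in the classical argument of Marton and Talagrand \cite{Marton} \cite{Talagrand}.

\begin{proposition}\label{pr:tensor}
For every $N$, we have $T_a(G^N)\le808\,\Delta\,T_a(G)$.
\end{proposition}
\begin{proof}
Let $Z=(Z_1,\dots,Z_N)$ have density $\rho\in\cP_0(G^N)$. Let $\rho^i$ be the conditional density of $Z_i$ given $Z_{<i}:=(Z_1,\dots,Z_{i-1})$, and let $\alpha^i$ be associated to $\rho^i$ by Lemma \ref{le:steer}. Both are functions of $Z_{<i}$. Given $Z$, let $X^1,\dots,X^N$ be independent chains, where $X^i$ starts at $Z_i$ and has rates $Q\alpha^i$. Denote by $\rho_t$ the density of $X_t=(X^1_t,\dots,X^N_t)$, so that $\rho_0=\rho$.

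Given $Z$, the law of $(X^1,\dots,X^{i-1})$ depends only on $Z_{<i}$. Hence, conditionally on $Z_{<i}$ and on these chains, $X^i$ is the chain of Lemma \ref{le:steer} with initial density $\rho^i$. In particular, $X^i_1$ has conditional law $\pi$. Thus $\rho_1=\one$.

Write $x^{i,y}$ for the point $x$ with its $i$--th coordinate replaced by $y$. For every $F$ and almost every $t$,
\[
(\dot\rho_t,F)=\E\sum_{i,y}Q(X^i_t,y)\,\alpha^i_t(X^i_t,y)\bigl(F(X_t^{i,y})-F(X_t)\bigr).
\]
Since $\E\,\Gamma F(X_t)=\cE_a(\rho_t,F)$, the Cauchy--Schwarz inequality gives
\[
\|\dot\rho_t\|^2_{a,\rho_t}\le2\,\E\sum_{i,y}Q(X^i_t,y)\,\alpha^i_t(X^i_t,y)^2 .
\]
We integrate in time and apply \eqref{eq:cost} conditionally on $Z_{<i}$. The chain rule $\sum_i\E\Ent(\rho^i)=\Ent(\rho)$ completes the proof.
\end{proof}

The next proof adapts the large deviation argument of \cite{Gozlan}.

\begin{proposition}\label{pr:converse}
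We have $T_a(G)\le S(G)\le\sup_NT_a(G^N)$.
\end{proposition}
\begin{proof}
Let $\Gamma F\le1$ on $G^N$. Then $\cE_a(\rho,F)\le1$ for every density $\rho$, and so $(\rho-\one,F)\le\cW_a(\rho,\one)$. If the set $A:=\{F\ge(F,\one)+r\}$ is not empty, the choice $\rho=\one_A/\pi^{\otimes N}(A)$ gives $r^2\le-T_a(G^N)\log\pi^{\otimes N}(A)$. This proves the second inequality.

For the first, let $U:=\cW_a(\cdot,\one)$ on $\cP(G)$. It is locally Lipschitz on $\cP_0(G)$. Let $DU$ be its gradient for the inner product $(\cdot,\cdot)$. By the triangle inequality and Lemma \ref{le:metric} (ii), $\cE_a(\rho,DU(\rho))\le1$ almost everywhere. Let $\xi$ be a random point of $\cP_0(G)$ whose law has a smooth, compactly supported density. For $\delta\in(0,1)$ set
\[
U_\delta(\rho):=\E\,U(\rho'),\qquad\rho':=(1-\delta)\rho+\delta\xi .
\]
This function is smooth on the closed simplex, and $DU_\delta(\rho)=(1-\delta)\,\E\,DU(\rho')$. Since $\rho\le\rho'/(1-\delta)$, Jensen's inequality yields
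\[
\cE_a\bigl(\rho,DU_\delta(\rho)\bigr)\le1-\delta\qquad\forall\rho\in\cP(G).
\]

For $x\in V^N$, let $\rho^x$ be the density of the empirical measure of $x$, and set $F_N(x):=\sqrt N\,U_\delta(\rho^x)$. With $\phi:=DU_\delta(\rho^x)$, Taylor's formula gives, uniformly in $x$,
\[
F_N(x^{i,y})-F_N(x)=N^{-1/2}\bigl(\phi(y)-\phi(x_i)\bigr)+O(N^{-3/2}).
\]
Hence $\Gamma F_N(x)=\cE_a(\rho^x,\phi)+O(1/N)\le1$ for large $N$. By the law of large numbers, the mean of $F_N/\sqrt N$ tends to $U_\delta(\one)$. The definition of $S(G)$ therefore gives, for $r>0$,
\[
\limsup_{N\to\infty}\frac1N\log\pi^{\otimes N}\bigl(U_\delta(\rho^x)>U_\delta(\one)+r\bigr)\le-\frac{r^2}{S(G)} .
\]
By Sanov's theorem, the left side is at least $-\Ent(\rho)$ whenever $U_\delta(\rho)>U_\delta(\one)+r$. Thus $\bigl(U_\delta(\rho)-U_\delta(\one)\bigr)_+^2\le S(G)\Ent(\rho)$. We fix $\rho\in\cP_0(G)$ and let $\delta$ tend to $0$.
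\end{proof}

\begin{theorem}\label{th:gozlan}
Let $G$ be a normalized graph.
\begin{enumerate}
\item[(i)] We have
\[
T_a(G)\le S(G)\le\sup_NT_a(G^N)\le808\,\Delta\,T_a(G).
\]
\item[(ii)] If $g$ is a mobility such that $J_g:=\int_0^1\frac{ds}{g(1,s/\Delta)}<\infty$, then for every $N$,
\[
T_a(G^N)\le T_g(G^N)\le1800\,J_g\,T_a(G^N).
\]
\end{enumerate}
We have $J_\theta\le2\ell$. In particular, $T_\theta(G)$, $\sup_NT_\theta(G^N)$ and $S(G)$ agree up to factors which depend only on $\Delta$.
\end{theorem}
\begin{proof}
(i) combines Propositions \ref{pr:tensor} and \ref{pr:converse}.

(ii) The first inequality holds because $\cW_a\le\cW_g$. Let $\rho\in\cP_0(G^N)$ and $\rho_s:=P_s\rho$. The path $s\mapsto\rho_{2s}=P_s\rho_s$ has velocity $2P_sL\rho_s$. By Theorem \ref{th:smooth}, Proposition \ref{pr:dual} and Lemma \ref{le:metric} (iv),
\[
\cW_g(\rho,\rho_2)\le2\int_0^1\Bigl(\frac{200\,I(\rho_s)}{g(1,s/\Delta)}\Bigr)^{1/2}ds\le2\bigl(200\,J_g\Ent(\rho)\bigr)^{1/2}.
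\]
Since $1/g(1,1/\Delta)\le J_g$ and $\Ent(\rho_1)\le\Ent(\rho)$, Theorem \ref{th:smooth} also gives
\[
\cW_g^2(\rho_2,\one)\le200\,J_g\,\cW_a^2(\rho_1,\one)\le200\,J_g\,T_a(G^N)\Ent(\rho).
\]
The triangle inequality and \eqref{eq:Tlower} yield (ii). The bound on $J_\theta$ follows from \eqref{eq:logmean}.
\end{proof}

\begin{remark}
The condition $J_g<\infty$ holds for the geometric mean and for all larger mobilities. It fails for the harmonic mean, which is covered by Theorem \ref{th:main} but not by Theorem \ref{th:gozlan} (ii). We do not know the optimal dependence on $\Delta$ in Theorem \ref{th:gozlan} (i).
\end{remark}

\end{document}
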